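# Highly damped quasinormal modes of spinning black holes in dynamical Chern-Simons gravity: Closed-form shifts at every order in spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The corrections that dynamical Chern-Simons (dCS) gravity makes to black hole quasinormal modes (QNMs) are known numerically for the lowest overtones. We determine them analytically at large overtone number $n$. We (1) obtain in closed form the leading behavior of the frequency shift at each order $\chi^k$ in the spin, for both parities and all $(\ell,m)$ apart from a sparse set of resonant cases at $k\ge4$; (2) show that it scales as $n^{5/2+k}$ and comes from a near-resonance with the scalar field and from birefringence near the singularity; (3) sum all orders in the coupling for a non-rotating hole, and show that the radius of convergence of the small-coupling series shrinks as $n^{-3}$, with an explicit constant; (4) check the resonant term against the metric perturbation equations through first order in spin.

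## I. INTRODUCTION

The gravitational wave from a binary merger ends in a ringdown, a sum of QNMs labeled by $(\ell,m,n)$. General relativity (GR) fixes their frequencies in terms of the mass and spin of the remnant, so measuring several of them tests the theory. Overtones are of special interest because they respond more strongly than the fundamental mode to higher-curvature terms [1,2].

In dCS gravity, QNMs were first computed for non-rotating black holes (BHs) [3,4] and then to first order in spin [5,6]. Li, Wagle, Chen and Yunes [7] used the modified Teukolsky formalism to tabulate the shifts at orders $\chi^0$ and $\chi^1$ for $\ell\le4$ and $n\le2$. Continued fractions have since been adapted to slow rotation for $n\le1$ [8], and rapid rotation has been reached numerically for a few modes with $n\le1$ [9,10]. We know of no dCS result beyond $n=2$. The shifts in Ref. [7] grow quickly with $n$, and the law behind this growth has not been found.

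In GR, highly damped modes are described by the monodromy method [11] and its $n^{-1/2}$ correction [12,13]. Slowly rotating Kerr BHs were treated in Refs. [14,15]. The closest work beyond GR applies monodromy or exact WKB methods to a single decoupled equation on a static background [16,17]. The dCS problem differs in two ways. The graviton couples to a scalar with almost the same spectrum, a feature known to matter at large $\ell$ [18,19]. In addition, the rotating background is not separable. We handle both by evaluating the eigenvalue perturbation (EVP) formula [20,21] on the contour of Ref. [11].

### Executive Summary

We set $2M=1$, $a=\chi/2$, $L=\ell(\ell+1)$ and $c=a\omega$, and we use the coupling $\zeta=\alpha^2/(\kappa_gM^4)$ of Ref. [7]. As in that work, $\pm$ labels even and odd parity, and the shift of a gravitational mode is $\zeta\sum_k\chi^k\omega^{\pm(1,k,0)}_{\ell m}$. Let $\omega_n$ be the Schwarzschild frequency. Up to a fixed offset in the labeling,

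$$\omega_n=\hat\omega_n+O(n^{-1/2}),\qquad \hat\omega_n=\frac{\ln3}{4\pi}-\frac i2\Big(n+\frac12\Big).$$

Fractional powers of $\omega_n$ take their principal values.

Let $S_{\pm2}(\theta)$ be the spin-weighted spheroidal harmonics with indices $(\ell,m)$, and let $S_{0j}(\theta)$ be the scalar ones with indices $(j,m)$. Each is normalized by $\int S^2\sin\theta\,d\theta=1$. In terms of Teukolsky's separation constants [22], define

$$\Lambda={}_{-2}A_{\ell m}+c^2-2mc+2,\qquad \lambda_j={}_0A_{jm}+c^2-2mc .\tag{1}$$

With $\mathcal L^\dagger_p=\partial_\theta-m\csc\theta+c\sin\theta+p\cot\theta$, define also

$$O_j=\int S_{0j}\,\mathcal L_1^\dagger\mathcal L_2^\dagger S_{-2}\,\sin\theta\,d\theta,\qquad X=\int S_2^2\cos\theta\sin\theta\,d\theta .\tag{2}$$

Our generating function is

$$F^\pm(c)=\frac{\pi^3}{512}\sum_j\frac{O_j^2}{3\lambda_j+2-\Lambda}-\frac4{25}\,cX=\sum_kF_k^\pm c^k .\tag{3}$$

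The sum runs over $j\ge|m|$, with $j-\ell$ odd for $F^+$ and even for $F^-$. Only multipoles with $2|j-\ell|\le k$ contribute to $F^\pm_k$.

**Result 1.** Fix $\ell\ge2$, $m$, the parity and $k\ge0$. Suppose that $3j(j+1)+2\ne L$ for every contributing $j$. Then, as $n\to\infty$,

$$\boxed{\;\omega^{\pm(1,k,0)}_{\ell m}=-C\,\omega_n^{5/2}\Big(\frac{\omega_n}2\Big)^k\Big[F_k^\pm+O\big(n^{-1/2}\ln n\big)\Big],\qquad C=\frac{9\sqrt2\,\pi^{3/2}}{\Gamma(1/4)^4}\approx0.4102 .\;}\tag{4}$$

The hypothesis always holds for $k\le3$. It holds for every $k$ unless $\ell=4,16,61,\dots$, the solutions of $(2\ell+1)^2-3(2j+1)^2=6$. For the three quantities tabulated in Ref. [7], Eq. (4) gives

$$\begin{aligned}
\omega^{-(1,0,0)}_{\ell m}&\simeq-\frac{\pi^3C}{1024}\,\frac{L(L-2)}{L+1}\,\omega_n^{5/2},\\
\omega^{+(1,1,0)}_{\ell m}&\simeq-mC\,\frac{4}{25L}\,\omega_n^{7/2},\\
\omega^{-(1,1,0)}_{\ell m}&\simeq-mC\left[\frac4{25L}-\frac{\pi^3(L-2)(L+4)}{1024(L+1)^2}\right]\omega_n^{7/2}.
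\end{aligned}\tag{5}$$

**Result 2.** Let $\chi=0$ and $z=8\pi C^2\zeta\hat\omega_n^3$. Uniformly for bounded complex $z$, the two frequencies of the coupled odd-parity and scalar system are

$$\omega=\hat\omega_n+\frac{\hat\omega_n^{-1/2}}{8\pi C}\left[2L-\frac{Lz}{125}\mp\sqrt{\Big(L+1-\frac{Lz}{125}\Big)^2+\frac{\pi^3}{512}L(L-2)z}\;\right]+o(n^{-1/2}).\tag{6}$$

The upper sign gives the gravitational-led mode. The Taylor series of either frequency in $\zeta$ has radius of convergence

$$\zeta_*\simeq\frac{125(L+1)}{\pi C^2L}\,\frac{\gamma-1-\sqrt{\gamma(\gamma-2)}}{n^3},\qquad \gamma=\frac{125\pi^3(L-2)}{1024(L+1)} .\tag{7}$$

For $\ell=2$, $\zeta_*\simeq157/n^3$.

Section II collects the equations. Section III solves the radial equations at large damping, and Sec. IV identifies the dominant terms. Section V derives both results, Sec. VI compares them with earlier work, and Sec. VII discusses their scope.

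## II. REVIEW OF THE PERTURBATION EQUATIONS

### A. Action and background

After rescaling the scalar by $\kappa_g^{1/2}$, the dCS action is

$$S=\kappa_g\int\!\sqrt{-g}\,\Big[R-\tfrac12(\nabla\vartheta)^2+4\hat\alpha\,\vartheta\,\mathrm{Im}\,I\Big],\qquad I=\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2,\tag{8}$$

with $\hat\alpha^2=\zeta/16$. We used $R\,{}^*\!R=\pm16\,\mathrm{Im}\,I$, whose sign can be absorbed in $\vartheta$. Here $\mathrm{Im}\,I=(I-\bar I)/2i$, and $\bar I$ is built from the conjugate tetrad. All expressions are continued holomorphically in $r$, $a$ and the perturbations.

The background is $g_{\rm Kerr}+g^{(1)}$ with scalar $\vartheta_0$, where $g^{(1)}=O(\zeta)$ and $\vartheta_0=O(\hat\alpha)$. Both vanish at $a=0$. We take them in the spin series of Cano and Ruipérez [23]. There, $g^{(1)}$ consists of Kerr metric functions multiplied by functions $H_i$, and each spin coefficient of $H_i$ and of $\vartheta_0$ is a polynomial in $1/r$ and $\cos\theta$. We use this structure, but not the explicit coefficients.

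### B. Modes of Kerr

Modes vary as $e^{-i\omega t+im\phi}$. Let $f=1-1/r$, $\Delta=r^2f+a^2$ and $K=(r^2+a^2)\omega-am$. The radial equations for spin weights $0$ and $-2$ are [22]

$$\begin{aligned}
\mathcal Hv&\equiv\partial_r(\Delta\partial_rv)+(K^2/\Delta-\lambda_j)v=0,\\
0&=\Delta^2\partial_r(\Delta^{-1}\partial_rR)+\big[(K^2+2iK\partial_r\Delta)/\Delta-8i\omega r-\Lambda+2\big]R .
\end{aligned}\tag{9}$$

We use the Kinnersley tetrad, with $D=l^a\partial_a$, $\rho=-(r-ia\cos\theta)^{-1}$ and $\varpi=ia\rho^2\sin\theta/\sqrt2$. The Hertz potential $\Phi=RS_{-2}e^{-i\omega t+im\phi}$ generates the traceless vacuum perturbation [24]

$$h^\Phi_{ab}=-m_am_b(D-\rho)(D+3\rho)\Phi+l_{(a}m_{b)}\,\mathcal A\Phi+l_al_b\,\mathcal B\Phi .\tag{10}$$

The operators $\mathcal A$ and $\mathcal B$ are quadratic in $D$, $m^a\partial_a$, $\rho$, $\bar\rho$ and the angular spin coefficients. They are written out in Eq. (3.1) of Ref. [25]. By Eq. (B.8) of that paper, $h^\Phi$ has $\delta\Psi_2=0$ and

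$$\delta\bar\Psi_2=\tfrac14D^2\big(\bar\rho^2\mathcal L_1^\dagger\mathcal L_2^\dagger\Phi\big)+\sqrt2\,\bar\varpi(D+\bar\rho)D\big(\bar\rho\mathcal L_2^\dagger\Phi\big)+3\bar\varpi D(\bar\varpi D\Phi).\tag{11}$$

Let $P$ be the antipodal map. The modes of definite parity are $h=h^\Phi\pm(-1)^\ell P^*h^\Phi$. They do not mix, because the dCS background is invariant under $P$ combined with $\vartheta\to-\vartheta$.

### C. The EVP formula

The mode $h$ drives the scalar through

$$\Box\,\delta\vartheta=-J,\qquad J=4\hat\alpha\,\delta(\mathrm{Im}\,I)-\nabla_a(h^{ab}\nabla_b\vartheta_0).\tag{12}$$

Let $\star$ denote the reflection $(t,\phi)\to(-t,-\phi)$, and define

$$\langle A,B\rangle=\int_{\mathscr C}dr\int(r^2+a^2\cos^2\theta)\,A\cdot B\,\sin\theta\,d\theta .$$

The contour $\mathscr C$ comes from infinity, circles the horizon and returns. The modes decay at both ends [7,20].

The linearized field operator is symmetric under this pairing, since it comes from an action. Pairing the $O(\zeta)$ metric equation with $h^\star$ therefore removes the unknown correction to $h$ and gives the shift [21]

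$$\delta\omega=-\frac{\mathcal S_1+\langle J^\star,\delta\vartheta\rangle}{\mathcal N},\qquad \mathcal N=\langle h^\star,\partial_\omega\mathcal E\,h\rangle,\qquad \mathcal S_1=\langle h^\star,\mathcal Vh\rangle .\tag{13}$$

Here $\mathcal E$ is the second variation of $\int\sqrt{-g}\,R$ about Kerr. The term $\mathcal S_1$ is the $O(\zeta)$ part of $S/\kappa_g$ bilinear in $h^\star$ and $h$. The operator $\mathcal V$ has three pieces:

- a third-order piece from $\vartheta_0\,\mathrm{Im}\,I$;
- a second-order piece linear in $g^{(1)}$;
- an algebraic piece quadratic in $\nabla\vartheta_0$.

## III. RADIAL FUNCTIONS AT LARGE DAMPING

We let $n\to\infty$ with $c$ in a small disc. Then $\Omega=i\omega$ is large and nearly real, and $a=O(\Omega^{-1})$. Define

$$x=r+\ln(1-r),\qquad y=\tfrac12\Omega r^2,\qquad y^{1/2}=r(\Omega/2)^{1/2}.$$

Near the origin, $y\simeq-\Omega x$. We call the region where $|y|$ is of order one the *core*. The inner horizon and the ring singularity lie at $|r|=O(\Omega^{-1})$ and are never approached. A prime denotes $d/dy$.

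### A. Solutions

We have $\Delta-r^2f=O(\Omega^{-2})$ and $K-\omega r^2=O(\Omega^{-1})$. On the paths used below, Eqs. (9) are therefore the Schwarzschild equations with $L$ replaced by $\lambda_j$ or $\Lambda$, up to terms that change the solutions by a relative amount $O(\Omega^{-1}\ln\Omega)$.

The Stokes geometry is thus that of Ref. [11]. Four Stokes lines leave the origin at $\arg r=p\pi/2$, with $p=-1,0,1,2$. Line $0$ ends at the horizon, lines $\pm1$ run to $+\infty$, and line $2$ runs to $-\infty$. The anti-Stokes lines at $\arg r=\pm\pi/4$ join in a loop around the horizon, on which $e^{\pm\Omega x}$ is bounded.

Let $v_p$ and $R_p$ be the solutions that decay along line $p$. The case $p=2$ is the outgoing solution. In the core, Eqs. (9) reduce to

$$v''+v'/y-v=0,\qquad y\hat R''-2y\hat R'+3\hat R=0,\qquad \hat R=e^yR .$$

Up to relative errors $O(\Omega^{-1/2})$, the solutions are

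$$\begin{aligned}
v_p&=u_p\equiv K_0(ye^{-i\pi p})=K_0(y)+i\pi pI_0(y),\\
R_p&=-\frac{1}{3\Omega}\big[(4y^2-3y)u_p+(y-4y^2)u_p'\big].
\end{aligned}\tag{14}$$

In the core $D=(2y/r)(\partial_y+1)$, and Bessel's equation gives

$$-(D+r^{-1})(D-3r^{-1})R_p=u_p,\qquad D^2(R_p/r^2)=-u_p'/r^2 .\tag{15}$$

By the Liouville-Green theorem [26], each solution keeps its WKB form out to the neighboring anti-Stokes lines. For bounded $r$ and $|y|\gtrsim1$,

$$\begin{aligned}
v_{0,2}&=O(|y|^{-1/2})\,e^{\Omega x},& R_{0,2}&=O(|\Omega|^{-1}|y|^{3/2})\,e^{\Omega x},\\
v_{\pm1}&=O(|y|^{-1/2})\,e^{-\Omega x},& R_{\pm1}&=O(|\Omega|^{-1}|y|^{-3/2})\,e^{-\Omega x}.
\end{aligned}\tag{16}$$

Each application of $rD$ costs a factor $O(1)$ on $R_{0,2}$ and a factor $O(|y|)$ on $R_{\pm1}$.

### B. Monodromy

Let $\mathsf M$ denote continuation once clockwise around the horizon. Its eigenvalues are $\mu^{-1}$ on the ingoing solution and $\mu$ on $v_0$, where $\mu=e^{2\pi\omega}[1+O(\Omega^{-1})]$. Following the WKB form around the loop gives $\mathsf Mv_1\simeq-\mu^{-1}v_{-1}$. Since $u_2=2u_1-u_0=3u_0-2u_{-1}$,

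$$(\mathsf M-\mu^{-1})v_2=d(\omega)\,v_0,\qquad d=-(\mu+3/\mu)+O(\Omega^{-1/2}).\tag{17}$$

The same relation holds for $R$. The QNMs are the zeros of $d$, where $\mu^2\simeq-3$ and $\partial_\omega d\simeq-4\pi\mu$.

### C. Contour integrals

We rotate the ends of $\mathscr C$ onto line $2$, passing above the origin. A product of two QNM functions has monodromy $\mu^{-2}$. After dividing out a constant that cancels in Eq. (13), we may therefore define

$$\int_{\mathscr C}=\int_{r_0}^{-\infty}+\frac1{\mu^{-2}-1}\oint .\tag{18}$$

The base point $r_0$ is in the core at $\arg r=\pi/4$, and $\oint$ follows the loop clockwise.

Write $u\equiv u_2$, and let $G$ be bilinear in $u$ and $u'$. In the core, Eq. (18) becomes the functional

$$[\![G]\!]=\left(\int_{y_0}^{\infty e^{2\pi i}}-\frac34\int_{y_0}^{i\infty}-\frac14\int_{y_0}^{-i\infty}\right)G\,dy .\tag{19}$$

Appendix A shows that

$$T(q)\equiv[\![y^{-q}u^2]\!]=\frac{2\pi^{7/2}e^{-i\pi q/2}}{\Gamma\big(\frac{1+q}2\big)^3\,\Gamma\big(1-\frac q2\big)} .\tag{20}$$

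This function is entire. The functional, continued analytically in $q$ if necessary, annihilates total derivatives. Applying it to $(y^{-q}u^2)'$ and $[y^{1-q}(u'^2-u^2)]'$ gives the first two of the identities

$$[\![y^{-q}uu']\!]=\frac q2T(q+1),\qquad[\![y^{-q}u'^2]\!]=\frac{q-1}{q+1}T(q),\qquad T(q+2)=\frac{4q\,T(q)}{(q+1)^3}.\tag{21}$$

The third follows from Eq. (20). We will need

$$T(3)=-i\pi^3,\qquad T(\tfrac32)=\frac{128\pi^{7/2}e^{-3i\pi/4}}{\Gamma(1/4)^4}.$$

Finally, we need the first correction to the GR spectrum. References [12,13] give it for the Schwarzschild scalar and Regge-Wheeler (RW) equations, for any value of the parameter $L$. Chandrasekhar's transformation [27] relates the RW equation to the second of Eqs. (9) at $a=0$. The gravitational and scalar frequencies are thus

$$\omega_g=\hat\omega_n+\frac{\Lambda-1}{8\pi C\,\hat\omega_n^{1/2}},\qquad \omega_j=\hat\omega_n+\frac{3\lambda_j+1}{8\pi C\,\hat\omega_n^{1/2}},\tag{22}$$

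with errors $O(\Omega^{-1}\ln\Omega)$. Section VI A rederives the coefficients. The two spectra differ only at order $n^{-1/2}$.

## IV. POWER COUNTING

### A. Weights

Assign weight $1$ to $r$, weight $2$ to $a$ and weight $-2$ to $\Omega$. A quantity of weight $w$ is $O(|\Omega|^{-w/2})$ in the core. The variables $c$ and $y$, and all angular functions, have weight zero.

We measure tensors by their components in the orthonormal frame of Schwarzschild. Frame derivatives along $t$ and $r$ have weight $-3/2$, while angular ones have weight $-1$. Up to terms of relative weight $1/2$, the Kerr metric is the Kasner metric

$$ds^2=dt^2/r-r\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).\tag{23}$$

At lowest weight, angular derivatives can be dropped. The sphere is then replaced by its tangent plane, and $\theta$ is a parameter.

In Eq. (10), $\Phi$ has weight $2$, the operators have weight at least $-2$, and $l_a$ has weight $1/2$. By Eq. (15), the lowest-weight part of $h$ is therefore a transverse traceless perturbation with

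$$\bar H\equiv h_{\bar m\bar m}=uS_{-2},\qquad H\equiv h_{mm}=\pm uS_2 .\tag{24}$$

The sign in $H$ drops out below. In $h^\star$ the two angular profiles are exchanged.

Appendix B shows that, in a suitable gauge,

$$\vartheta_0=\tfrac98\hat\alpha\,a\cos\theta\;r^{-4}+(\text{weight}\ge-1),\qquad \text{weight of }g^{(1)}\ge-\tfrac92 .\tag{25}$$

Relative to $\mathcal E$, the three pieces of $\mathcal V$ thus have weights $-5$, at least $-9/2$, and $-4$. Only the first survives at leading order.

In $J$, the second term vanishes at lowest weight, because $h^{ab}$ is then angular and $\nabla_b\vartheta_0$ is radial. The terms with $\bar\varpi$ in Eq. (11) are also subleading. With $\Psi_2\simeq-1/(2r^3)$, Eqs. (11) and (15) give

$$J[h^\Phi]\simeq2i\hat\alpha\cdot6\bar\Psi_2\,\delta\bar\Psi_2\simeq\frac{3i\hat\alpha}{2r^5}\,u'\,\mathcal L_1^\dagger\mathcal L_2^\dagger S_{-2}.\tag{26}$$

Since $J$ is a pseudoscalar, adding $\pm(-1)^\ell P^*h^\Phi$ multiplies its projection on $S_{0j}$ by $1\mp(-1)^{\ell+j}$. This is the parity rule in Eq. (3).

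### B. The core dominates the integrals

Consider $\mathcal S_1$ first. On the loop, expand each radial function in the solutions $p=0$ and $p=1$. A product of two solutions with the same $p$ can be moved onto the Stokes lines along which it decays. It is then exponentially small outside the core, as is the integrand along line $2$. Only the mixed products remain on the loop.

By Eq. (16), the frame components of $h$ on the loop are $O(|y|^{1/2})$ for $p=0$ and $O(|y|^{-1/2})$ for $p=1$. Each derivative costs at most $|r|^{-3/2}|y|$. The operator $\mathcal V$ contains at most three derivatives, and $\nabla\vartheta_0=O(\hat\alpha|a||r|^{-11/2})$. The mixed integrand, including the measure, is therefore

$$O\big(\zeta|a||\Omega|^3|r|^{-2}\big).$$

Each further unit of weight brings a further factor $|r|$. Half-integer weights cancel, since the coefficients of the radial functions are rational in $r$. The lowest-weight part thus converges at large $y$ and is given by Eq. (19). Everything else is $O(\zeta|a||\Omega|^3\ln\Omega)=O(\zeta\Omega^2\ln\Omega)$.

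Integrals of $J$ are simpler. Equations (11), (12) and (16) give $J=O(\hat\alpha|r|^{-5}|y|^{1/2})$ on the loop. Multiplied by a scalar solution and by the measure, this is $O(\hat\alpha|r|^{-3})$. Such integrals are $O(\hat\alpha\Omega)$, and the core gives them with relative error $O(\Omega^{-1/2})$.

## V. CALCULATION OF THE QNM FREQUENCY SHIFTS

### A. The norm

Let $B(v,w)=\Delta(v\,\partial_rw-w\,\partial_rv)$. Equation (14) gives $B(v_2,v_0)\simeq4\pi i$. If $\mathcal Hv=0$, and both $v$ and $w$ decay along line $2$, then Green's identity on the contour (18) reads

$$\int_{\mathscr C}v\,\mathcal Hw\,dr=\frac{B(\mathsf Mv,\mathsf Mw)-\mu^{-2}B(v,w)}{\mu^{-2}-1}\bigg|_{r_0}.\tag{27}$$

Take $v=v_2$ at a QNM and $w=\partial_\omega v_2$, so that $\mathcal Hw=-(\partial_\omega\mathcal H)v$. Differentiating Eq. (17) gives

$$\int_{\mathscr C}v\,(\partial_\omega\mathcal H)v\,dr=-\frac{\mu^{-1}\partial_\omega d}{\mu^{-2}-1}B(v_2,v_0)\simeq-12i\pi^2 .$$

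The same argument applies to $\mathcal E$, with $B$ replaced by the radial symplectic current. This current is independent of $r$ for vacuum solutions, so it can be evaluated in the core. There, the perturbation (24) has Lagrangian $-\frac12\nabla H\cdot\nabla\bar H$, and each helicity contributes $B/2$. Hence

$$\mathcal N=-12i\pi^2\,\big[1+O(\Omega^{-1/2})\big].\tag{28}$$

### B. The background term

We need $\mathrm{Im}\,I$ to second order for $H(t,r)$ and $\bar H(t,r)$ on the planar Kasner metric, where $f=-1/r$. Symmetry gives $\Psi_1=\Psi_3=0$. With $\partial_\pm=\partial_t\pm\partial_x$, the Newman-Penrose equations give

$$\Psi_0=-\frac{\partial_+(r^2f^{-1}\partial_+H)}{2r^2f},\qquad \Psi_4=-\frac{f\,\partial_-(r^2f^{-1}\partial_-\bar H)}{8r^2},\qquad \mathrm{Im}\,\Psi_2=\mathrm{Im}\,\frac{\partial_+H\,\partial_-\bar H}{8f}.$$

The last expression is the imaginary part of the product of the two null shears. It follows from the Gauss equation, since the planes of symmetry are flat. Thus $\mathrm{Im}\,I=\mathrm{Im}\,Q$, where

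$$Q=\frac{r^2}{16}\left[\Big(\partial_+^2H-\frac{3}{r^2}\partial_+H\Big)\Big(\partial_-^2\bar H+\frac{3}{r^2}\partial_-\bar H\Big)+\frac6{r^4}\partial_+H\,\partial_-\bar H\right],\tag{29}$$

and the conjugate of $Q$ is obtained by exchanging $H$ and $\bar H$.

Let $Q_\epsilon$ be the value of $Q$ for $H=ue^{-\epsilon\Omega t}$ and $\bar H=ue^{\epsilon\Omega t}$, with $\epsilon=\pm1$. Using $\partial_x=-\Omega\partial_y$ and Bessel's equation,

$$Q_\epsilon=\frac{r^2\Omega^4}{16}\left\{\Big[2u+\frac{u'}{2y}+\epsilon\Big(2u'+\frac{3u}{2y}\Big)\Big]^2-\frac{3(u'+\epsilon u)^2}{2y^2}\right\}.$$

The part of $\mathrm{Im}\,I$ bilinear in $h^\star$ and $h$ is $(S_2^2-S_{-2}^2)(Q_+-Q_-)/2i$. Expanding the squares gives

$$Q_+-Q_-=\frac{r^2\Omega^4}{4}\,y^{-3/2}Z',\qquad Z=y^{3/2}(u^2+u'^2)+\tfrac32y^{1/2}uu' .\tag{30}$$

Equation (30) makes $r^2\,\mathrm{Im}\,I\,dr$ an exact differential. The Pontryagin density must have this property, which checks Eq. (29).

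We now multiply by $4\hat\alpha\vartheta_0$ from Eq. (25). The angular integral is $\int\cos\theta\,(S_2^2-S_{-2}^2)\sin\theta\,d\theta=2X$, and $dr=dy/\sqrt{2\Omega y}$. Therefore

$$\mathcal S_1\simeq\frac{9\hat\alpha^2aX\Omega^4}{8i\sqrt{2\Omega}}\,[\![y^{-2}Z']\!].$$

By Eq. (21),

$$[\![y^{-2}Z']\!]=2[\![y^{-3}Z]\!]=2\Big(1+\frac15+\frac{15}8\cdot\frac{48}{125}\Big)T(\tfrac32)=\frac{96}{25}\,T(\tfrac32).$$

Using $a\Omega=ic$ and $e^{-i\pi/4}\Omega^{5/2}=-\omega^{5/2}$, we obtain

$$-\frac{\mathcal S_1}{\mathcal N}=\frac4{25}\,C\zeta\,cX\,\omega^{5/2}+O(\zeta\Omega^2\ln\Omega).\tag{31}$$

This term is birefringence in the background scalar. It is the same for both parities.

### C. The scalar-field term

Write $\delta\vartheta=\sum_jw_j(r)S_{0j}(\theta)$. Then

$$\mathcal Hw_j=-J_j,\qquad J_j=\int(r^2+a^2\cos^2\theta)\,JS_{0j}\sin\theta\,d\theta,\qquad \langle J^\star,\delta\vartheta\rangle=\sum_j\int_{\mathscr C}J_jw_j\,dr .$$

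For the allowed $j$, Eq. (26) gives $J_j\simeq3i\hat\alpha O_ju'/r^3$ in the core. Hence

$$W_j\equiv\int_{\mathscr C}v_2J_j\,dr\simeq\frac{3i\hat\alpha O_j\Omega}4\,[\![y^{-2}uu']\!]=\frac{3\pi^3}4\hat\alpha\,O_j\Omega .\tag{32}$$

Variation of constants with $v_1$ and $v_2$ gives a particular solution $\tilde w_j$ that decays along line $2$. By Sec. IV B, it is $O(\hat\alpha\Omega|y|^{-1/2})$ on the loop. The outgoing solutions are $w_j=A_jv_2+\tilde w_j$.

The constant $A_j$ is fixed by the horizon condition $\mathsf Mw_j=\mu^{-1}w_j$. This condition can be met: $\mu^2\ne1$ ensures that an ingoing Frobenius solution exists, and the scalar $d(\omega_g)$ is nonzero by Eq. (22) and the hypothesis of Result 1.

Now apply Eq. (27) to $v_2$ and $w_j$. Since $d(\omega_g)\simeq-4\pi\mu(\omega_g-\omega_j)$ and $\omega_g-\omega_j=O(\Omega^{-1/2})$,

$$-W_j=\frac{\mu^{-1}d(\omega_g)}{\mu^{-2}-1}B(v_0,w_j)=\mathcal N(\omega_g-\omega_j)A_j\big[1+O(\Omega^{-1/2})\big]+O(\hat\alpha\Omega^{1/2}).$$

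Thus $A_j=O(\hat\alpha\Omega^{3/2})$. The term $A_jW_j$ dominates $\int_{\mathscr C}J_j\tilde w_j\,dr$, which is $O(\zeta\Omega^2)$. Each multipole therefore contributes to $\delta\omega$ the amount

$$\frac{W_j^2}{\mathcal N^2(\omega_g-\omega_j)}\simeq\frac{\pi^2\zeta\,O_j^2\,\omega^2}{4096\,(\omega_g-\omega_j)}\simeq-\frac{\pi^3}{512}\,C\zeta\,\omega^{5/2}\frac{O_j^2}{3\lambda_j+2-\Lambda},\tag{33}$$

with error $O(\zeta\Omega^2\ln\Omega)$. The near-degeneracy in Eq. (22) is what raises this term from $n^2$ to $n^{5/2}$.

### D. Expansion in the spin

Each power of the spin vector changes the multipole by at most one. Hence $J_j=O(a^{|j-\ell|})$, and only $2|j-\ell|\le k$ contributes to Eq. (13) through order $a^k$. We keep these multipoles and truncate the background at order $a^k$. This does not change the coefficient that we seek.

Under the hypothesis of Result 1, the finitely many denominators in Eq. (33) have no zeros in some disc $|c|\le2c_0$. The truncated shift is then holomorphic in $a$ for $|a\omega_n|\le c_0$, and all the estimates above are uniform there. In this disc $\omega_g=\omega_n+O(n^{-1/2})$. Adding Eqs. (31) and (33) gives

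$$\delta\omega=-C\zeta\,\omega_n^{5/2}\big[F^\pm(a\omega_n)+O(n^{-1/2}\ln n)\big],$$

with $F^\pm$ truncated in the same way. Cauchy's estimate on the circle $|a\omega_n|=c_0$ now yields Eq. (4). For $|j-\ell|\le1$, the denominators at $c=0$ are $2(L+1)$, $2(\ell+2)^2$ and $2(\ell-1)^2$, so the hypothesis holds for $k\le3$. This establishes Result 1.

To obtain Eq. (5), we expand in $c$. The standard expansions are

$$\Lambda=L-2mc(1+4/L)+O(c^2),\qquad\lambda_\ell=L-2mc+O(c^2),\qquad X=-2m/L+O(c).$$

Denote the harmonics at $c=0$ by $Y_s$. They obey

$$\mathcal L_2^\dagger Y_{-2}=-\sqrt{L-2}\,Y_{-1},\qquad \mathcal L_1^\dagger Y_{-1}=-\sqrt L\,Y_0,\qquad \int Y_0Y_{-1}\sin^2\theta\,d\theta=m/\sqrt L .$$

The $O(c)$ part of $\mathcal L_1^\dagger\mathcal L_2^\dagger$ is $2c\sin\theta\,\mathcal L_2^\dagger$. The $O(c)$ changes of the harmonics are orthogonal to multipole $\ell$ and do not enter $O_\ell$. Hence

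$$O_\ell=\sqrt{L(L-2)}\,\big(1-2mc/L\big)+O(c^2).\tag{34}$$

Inserting these expansions in Eq. (3) gives $F_0^+=0$ and

$$F_0^-=\frac{\pi^3L(L-2)}{1024(L+1)},\qquad F_1^+=\frac{8m}{25L},\qquad F_1^-=\frac{8m}{25L}-\frac{\pi^3m(L-2)(L+4)}{512(L+1)^2}.$$

Equation (5) follows. Higher orders require only the small-$c$ expansion of the spheroidal harmonics.

### E. Non-rotating BHs at finite coupling

At $\chi=0$ the odd-parity equations are known exactly in $\zeta$ [3,4]. After a constant rescaling of the scalar they read

$$\begin{aligned}
\partial_x^2\Psi+\Big[\omega^2-f\Big(\frac L{r^2}-\frac3{r^3}\Big)\Big]\Psi&=\frac{gf}{r^5}\,\Theta,\\
\partial_x^2\Theta+\Big[\omega^2-f\Big(\frac L{r^2}+\frac1{r^3}+\frac{9\zeta L}{16r^8}\Big)\Big]\Theta&=\frac{gf}{r^5}\,\Psi,
\end{aligned}\tag{35}$$

where $g^2=9\zeta L(L-2)/16$. The unperturbed solutions in the core are $\Psi=ru'$ and $\Theta=ru$. Their norms are $-\mathcal N$ and $\mathcal N$, because $B(u_2',u_0')=-B(u_2,u_0)$.

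In the core, the mixing term has relative size $\zeta^{1/2}\Omega$ and the $r^{-8}$ term has relative size $\zeta\Omega^{5/2}$. For bounded $z$ both are $O(\Omega^{-1/2})$, and both are integrable along the contour. The two fields have the same horizon exponents, so Eq. (17) holds with $d$ a $2\times2$ matrix. The QNM condition is $\det d=0$.

By Eq. (27), the $O(\Omega^{-1/2})$ part of $d$ is given by matrix elements of the perturbations divided by the norms. The product of the two off-diagonal entries is

$$-\frac{1}{\mathcal N^2}\Big[\frac{g\Omega}4T(3)\Big]^2=\frac{\pi^2\zeta L(L-2)\,\omega^2}{4096}.\tag{36}$$

The $r^{-8}$ term adds to the scalar diagonal entry the amount

$$\frac{9\zeta L}{16\,\Omega\,\mathcal N}\Big(\frac\Omega2\Big)^{7/2}T(\tfrac72)=-\frac2{125}\,C\zeta L\,\omega^{5/2}.$$

Set $\omega=\hat\omega_n+\nu\,\hat\omega_n^{-1/2}/(8\pi C)$ and include the GR terms (22). Uniformly for bounded $\nu$ and $z$, the rescaled determinant converges to

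$$(\nu-L+1)\Big(\nu-3L-1+\frac{2Lz}{125}\Big)-\frac{\pi^3}{512}L(L-2)z .\tag{37}$$

Rouché's theorem then gives Eq. (6).

With $\tau=Lz/[125(L+1)]$, the discriminant of Eq. (37) is proportional to $\tau^2+2(\gamma-1)\tau+1$. For $\ell\ge2$ we have $\gamma>2$, so its zeros are simple. The nearer one has $|\tau|=\gamma-1-\sqrt{\gamma(\gamma-2)}$.

The determinant is holomorphic in $\nu$ and $z$. By Hurwitz's theorem, the discriminant of its two roots has simple zeros that converge to those just found, and no others in a fixed disc. These zeros are square-root branch points of the two frequencies. Using $|\hat\omega_n|\simeq n/2$ gives Eq. (7) and establishes Result 2.

## VI. COMPARISON TO PREVIOUS RESULTS

### A. General relativity

With $\tilde r=\sqrt{-2x}$, the Schwarzschild potential for spin $s$ is

$$V=\frac{s^2-1}{\tilde r^{4}}-\frac{L+(1-s^2)/3}{\tilde r^{3}}+O(\tilde r^{-2}).$$

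For $s=0$, the second term shifts the frequency by $(L+\frac13)(2\Omega)^{-1/2}T(\frac12)/\mathcal N$. For $s=2$, Eq. (21) and the reversed norm give $\frac13(L-1)(2\Omega)^{-1/2}T(\frac12)/\mathcal N$. These are the terms in Eq. (22). For $\ell=2$ the gravitational correction is $0.485(1+i)/\sqrt n$, in agreement with Nollert's numerical coefficient [28].

Adding $\sigma^2/(4x^2)$ to the scalar potential shifts the frequency by $-\sigma^2T(1)/(2\mathcal N)=-\pi\sigma^2/12$. This agrees with the law $e^{4\pi\omega}=-(1+2\cos\pi\sigma)$ of Ref. [11].

### B. Metric perturbation equations

At $\chi=0$, Eq. (36) comes from the RW gauge and Eq. (33) from the radiation gauge. They agree, since $O_\ell^2=L(L-2)$.

A stronger test is available at first order in spin. The functions that couple the RW and scalar equations are listed in Eqs. (A1)–(A3) of Ref. [6]. In the core, rotation multiplies the two couplings by the operators

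$$1-\frac{mc}{L(L-2)}\Big[2L-1-\frac3{2y^2}-\frac3y\partial_y\Big],\qquad 1-\frac{mc}L\Big[2+\frac{11}{y^2}-\frac6y\partial_y\Big].$$

These act on $\Psi=ru'$ and $\Theta=ru$, respectively. Inside the matrix elements, Eq. (21) reduces the two brackets to

$$2L-1-\tfrac9{16}-\tfrac{39}{16}=2(L-2),\qquad 2+\tfrac{33}8-\tfrac{33}8=2 .$$

Each coupling is therefore multiplied by $1-2mc/L$, exactly as Eq. (34) predicts. We have not made the corresponding comparison for the background term (31).

### C. Low overtones

For $n\le2$, Ref. [7] found that $\mathrm{Re}\,\omega^{-(1,0,0)}$ is negative and decreasing, and that $\mathrm{Re}\,\omega^{+(1,1,0)}_{\ell1}$ is increasing. By Eq. (5), neither trend persists. The phases of the two shifts tend to $-\pi/4$ and $-3\pi/4$, so the first real part tends to $+\infty$ and the second to $-\infty$. Both imaginary parts are eventually negative, as they already are at $n=2$.

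## VII. DISCUSSION

Equation (4) gives the large-overtone dCS spectrum at each order in the spin, for both parities. It depends on the background only through one term, $\vartheta_0\simeq\frac98\hat\alpha a\cos\theta/r^4$. The non-separable metric correction drops out at leading order.

The result also limits both expansions used in ringdown calculations. Successive orders in spin grow by a factor of $n$, so the effective slow-rotation parameter of an overtone is $\chi n$. The effective coupling of a non-rotating BH is $\zeta n^3$, and beyond the value (7) the EVP series diverges. At that point the curvature in the core is comparable to $1/\hat\alpha$. Equation (6) describes the dCS equations taken literally, and omitted higher-order operators may contribute there as well.

Our formulas are asymptotic at fixed $\ell$, $m$ and $k$. The corrections in Eq. (22) are small only for $n\gg L^2$, so the formulas extend the tables of Ref. [7] to a new regime and do not replace them at $n\le2$. We have not tested them numerically. Result 1 holds order by order in the spin, for backgrounds of the form described in Sec. II A. It does not cover the limit $n\to\infty$ at fixed $\chi$, whose Stokes geometry is different [15]. That limit remains open, as do the resonant cases, the first of which is the odd-parity $\ell=4$ mode with $|m|\le2$ at order $\chi^4$.

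## APPENDIX A: THE BASIC CONTOUR INTEGRAL

For $0<\mathrm{Re}\,q<1$ we may send $y_0\to0$ in Eq. (19). Let $b=(1-q)/2$ and $w=e^{2\pi ib}$. The standard Mellin transform of $K_0^2$ [29] is

$$\mathcal G=\int_0^\infty y^{-q}K_0^2\,dy=\frac{\sqrt\pi\,\Gamma(b)^3}{4\,\Gamma(b+\frac12)} .$$

Nicholson's formula [29] reads $K_0(it)K_0(-it)=2\int_0^\infty K_0(2t\sinh\xi)\,d\xi$. Integrating first over $t$ and then over $\xi$ gives

$$\int_0^\infty t^{-q}K_0(it)K_0(-it)\,dt=\frac{\Gamma(b)^3\,\Gamma(\frac12-b)}{4\sqrt\pi}=\frac{\mathcal G}{\cos\pi b}.$$

Use $u=2u_1-u_0$ on the ray to $i\infty$ and $u=3u_0-2u_{-1}$ on the ray to $-i\infty$. Rotate each square $u_p^2$ to $\arg y=p\pi$, where it contributes $w^p\mathcal G$. The three rays then give

$$\frac{T}{\mathcal G}=w^2-\frac34\Big(4w+1-\frac{8w}{w+1}\Big)-\frac14\Big(9+\frac4w-\frac{24}{w+1}\Big)=\frac{(w-1)^3}w=-8ie^{i\pi b}\sin^3\pi b .$$

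The reflection formula for $\Gamma$ gives Eq. (20). The integrals (19) with $y_0\ne0$ are analytic for $\mathrm{Re}\,q>0$, so the result holds in that whole half-plane.

## APPENDIX B: THE BACKGROUND NEAR THE SINGULARITY

We work modulo $a^{k+1}$, so only finitely many negative weights occur.

**Scalar.** The equation is $\Box\vartheta_0=-4\hat\alpha\,\mathrm{Im}\,I$, with

$$\mathrm{Im}\,I=\tfrac92a\cos\theta\;r^{-7}+(\text{weight}\ge-4).$$

At lowest weight $\Box=-r^{-2}\partial_r\,r\,\partial_r$, which annihilates no negative power of $r$. Matching the lowest weights gives the first term of Eq. (25), in agreement with Ref. [30]. The remainder has a source of weight at least $-4$, so its own weight is at least $-1$.

**Metric.** The linearized Ricci tensor of $g^{(1)}$ has two sources. The first, $\nabla\vartheta_0\nabla\vartheta_0$, has weight at least $-7$. The second, $\hat\alpha\,\nabla\nabla\vartheta_0\cdot{}^*\!R$, has weight at least $-8$.

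The part of weight $-8$ is evaluated on the planar Kasner metric with a scalar that depends only on $r$. It is odd under each of the three reflections of $t$ and of the two planar coordinates. No component of a rank-two tensor has this property, so it vanishes. The total source therefore has weight at least $-15/2$.

The linearized Ricci operator lowers weights by at most $3$. Suppose that the lowest weight in $g^{(1)}$ is below $-9/2$. The corresponding terms have frame components proportional to $a^ir^{-p}$, with $i\ge1$ and hence $p>13/2$. Each solves the linearized *vacuum* equations on Kasner, with $\theta$ as a parameter.

A vector field $\xi$ whose components are powers of $r$ removes all components of such a term that carry an index $r$. No logarithm arises, because $p>2$. What remains is a homogeneous vacuum perturbation of Kasner in synchronous gauge. These perturbations are spanned by a shift of proper time, constant linear changes of the three ignorable coordinates, and changes of the Kasner exponents. None is more singular than $r^{-3/2}$, so the remainder vanishes.

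Subtracting $\mathcal L_\xi g_{\rm Kerr}$ thus raises the lowest weight of $g^{(1)}$, and finitely many such steps give Eq. (25). These steps do not change $\mathcal S_1$. Each is compensated by $h\to h+\mathcal L_\xi h$, which does not contribute because $\mathcal Eh=\mathcal Eh^\star=0$ and total derivatives integrate to zero on $\mathscr C$.
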